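# Balanced Games Are Market Games

Claude

*Autonomous unpublished manuscript*

**Abstract:** We characterize the cooperative games without side payments that arise from pure exchange economies with finitely many goods. First, a game comes from an economy with convex, upper semicontinuous preferences if and only if it is totally balanced in the sense of Scarf (1967). Upper semicontinuity cannot be strengthened to continuity. Second, a convex-valued game comes from an economy with continuous, concave utilities if and only if it is totally balanced in the sense of Billera and Bixby (1973a), as they conjectured. Both proofs read the game as a revealed preference data set. We also show that a concave representation may need a superpolynomial number of goods, and that the worst-case number for a single Pareto surface is quadratic in the number of traders.

## 1 Introduction

Which restrictions does exchange place on what coalitions can achieve? When utility is transferable, Shapley and Shubik (1969) give a complete answer: the games generated by markets are exactly the totally balanced games. Without transfers, the question takes two forms.

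The first is ordinal. Scarf (1967) showed that an exchange economy with convex preferences generates a balanced game, and deduced that its core is nonempty. Is the balancedness of the game and its subgames all that convex preferences imply? The second is cardinal. Billera and Bixby (1973a) showed that concave utilities imply a stronger form of total balancedness, and conjectured that it is sufficient. Sufficiency is known for polyhedral games, for games that are balanced with slack (Mas-Colell, 1975), and for economies with production and general consumption sets (Billera, 1974). To our knowledge, both questions have remained open for ordinary exchange economies.

We answer both. Theorem 1 shows that Scarf's condition characterizes markets with convex preferences, and that the preferences can be taken monotone and upper semicontinuous. If continuity is required, the converse already fails with three players (Proposition 1). Theorem 2 proves the Billera–Bixby conjecture. In both theorems, each trader's consumption set is the nonnegative orthant, there is no production, and the number of goods depends only on the number of players.

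Our approach has a parallel in work on belief updating by Dominiak, Kovach, and Tserenjigmid (2023). They view a family of beliefs indexed by events as choices from the faces of a simplex, and recover one objective function from these choices in the manner of Afriat (1967). A game is also a family indexed by subsets, and we recover the traders' utilities from it in the same spirit. The new difficulty is that there are infinitely many observations and no given commodity space. We must fit all the observations into finitely many goods.

That number can be large. With $n$ players and transferable utility, $n$ goods and money suffice. Without transfers, concave representations may need $2^{\Omega(\sqrt n)}$ goods (Theorem 3). If only the grand coalition must be represented, the worst case lies between $\lfloor n^2/3\rfloor$ and $n(n-1)/2$ (Proposition 2). The best earlier lower bound we know is $n$.

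Section 5 discusses earlier work, and the appendix contains all proofs.

## 2 Model

### 2.1 Basic Setup

Let $N$ be a set of $n$ players. A *coalition* is a nonempty set $S\subseteq N$. We identify $\mathbb R^S$ with the vectors in $\mathbb R^N$ that vanish outside $S$, and write $z_S$ for the projection of $z$ on $\mathbb R^S$. The indicator vector of $S$ is $1_S$, and $e_i=1_{\{i\}}$. For numbers or vectors $a_i$, let $a(S)=\sum_{i\in S}a_i$.

**Definition 1 (Game).** A *game* $V$ assigns to each coalition $S$ a set $V(S)=C_S-\mathbb R^S_+$, where $C_S\subset\mathbb R^S$ is nonempty and compact.

Nonnegative numbers $(\delta_S)$, indexed by the coalitions $S\subseteq T$, are *balancing weights for $T$* if $\sum_S\delta_S1_S=1_T$.

### 2.2 Markets

**Definition 2 (Market).** A *market* with $m$ goods gives each $i\in N$ an endowment $\omega_i\in\mathbb R^m_+$ and a utility function $u_i:\mathbb R^m_+\to\mathbb R$. An *$S$-allocation* is a family $(y_i)_{i\in S}$ in $\mathbb R^m_+$ with $y(S)=\omega(S)$. It *attains* $x\in\mathbb R^S$ if $u_i(y_i)\ge x_i$ for all $i\in S$. The market *generates* $V$ if, for every $S$, the set of vectors attained by $S$-allocations is $V(S)$.

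Billera and Bixby define utilities on a cube containing the total endowment. Our results hold under that convention too. Our constructions can be restricted to the cube, and our negative results use utilities only at feasible bundles.

### 2.3 Games as Data Sets

We regard each pair $(S,x)$ with $x\in C_S$ as an observation and assign an $S$-allocation to it. The observation says that trader $i$'s bundle is worth at least $x_i$ to her. For each $z\notin V(T)$, we then look for prices at which $T$ cannot afford bundles worth $z$. Utilities are built from these bundles and prices by the methods of Afriat (1967) and Varian (1982).

Two features of Dominiak et al. (2023) have analogues in the construction. The first is their use of faces as budget sets. A face is the zero set of a linear function that is positive on the rest of the simplex. Here this lets us extend prices that fit the subcoalitions of $T$ to all observations, by making the players outside $T$ expensive. The second is their ordered description of conditional probability systems, in which an event is handled by the first belief on a fixed list that deems it possible. In Theorem 2, a coalition's trades are handled by its first member on a fixed list.

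## 3 Axiomatic Characterization

### 3.1 Convex Preferences

Our first axiom is Scarf's condition, imposed on every subgame.

**Axiom 1 (Ordinal Balancedness).** Let $(\delta_S)$ be balancing weights for a coalition $T$, and let $z\in\mathbb R^T$. If $z_S\in V(S)$ whenever $\delta_S>0$, then $z\in V(T)$.

**Theorem 1.** *For any game $V$, these three statements are equivalent.*

*(i) $V$ is generated by a market with quasiconcave utilities.*

*(ii) $V$ satisfies Ordinal Balancedness.*

*(iii) $V$ is generated by a market with bounded, nondecreasing, upper semicontinuous, quasiconcave utilities, in which the number of goods depends only on $n$.*

To see the difficulty, suppose that $S$ cannot reach the target $z_S$. In each observation $(S,x)$, some member then falls short of her target. We want prices at which every member who meets her target is a net recipient of value. Doing this with a separate good for each $z$ would take infinitely many goods.

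Instead, we let the quantities traded be polynomials in the payoffs $x_i$ and the points $\gamma(x_i)$, where $\gamma$ is a fractal curve with $\|\gamma(s)-\gamma(t)\|^2$ comparable to $|s-t|$. Comparing $s-t$ with this squared distance detects the sign of $s-t$ with the same relative margin at every scale. One finite set of goods then serves all targets, and only the prices vary with $z$.

### 3.2 Continuity

**Example 1.** Let $N=\{1,2,3\}$, let $C_S=\{0\}$ for $S\neq N$, and let
$$C_N=\{x\in[0,1]^3:\min(x_1,x_2)+x_3\le 1\}.$$
Ordinal Balancedness holds. Indeed, if $\delta_T>0$ there is nothing to prove, and otherwise the hypothesis of the axiom forces $z\le0$.

**Proposition 1.** *No market with continuous, quasiconcave utilities generates the game in Example 1.*

Thus continuous convex preferences have implications beyond balancedness. We do not characterize that smaller class of games.

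### 3.3 Concave Utility

The next two axioms are those of Billera and Bixby (1973a).

**Axiom 2 (Convexity).** Each $V(S)$ is convex.

**Axiom 3 (Cardinal Balancedness).** If $(\delta_S)$ are balancing weights for a coalition $T$, then $\sum_S\delta_SV(S)\subseteq V(T)$.

**Theorem 2.** *For any game $V$, these three statements are equivalent.*

*(i) $V$ is generated by a market with concave utilities.*

*(ii) $V$ satisfies Convexity and Cardinal Balancedness.*

*(iii) $V$ is generated by a market with continuous, nondecreasing, concave utilities and $2n\cdot n!$ goods.*

Afriat's formula makes each utility a lower envelope of affine functions. Here those functions are divided by the trader's welfare weight. A polyhedral game needs only finitely many weight vectors. In general the weights approach zero, and the envelope may equal $-\infty$.

We avoid this by treating each ranking of the weights separately. The highest-ranked member of a coalition collects the services of the others and pays them from a stock of vouchers. A trader holds vouchers only for those ranked below her. Her stock is therefore worth at most $n-1$ times her own weight, which keeps her utility finite.

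## 4 The Number of Goods

### 4.1 Games

No polynomial can replace the number of goods in Theorem 2, even for polyhedral games.

**Example 2.** Fix $k\ge2$ and let $K=\{1,\dots,k\}$. The players are a supplier $0$, the elements of $K$, and the two-element subsets of $K$. Thus $n=1+k(k+1)/2$. For $B\subseteq K$, let $S_B$ consist of the supplier, the elements of $B$, and the two-element subsets of $B$. Set
$$C_T=\operatorname{conv}\big(\{0\}\cup\{1_B:S_B\subseteq T\}\big).$$
In words, the supplier can serve a group $B$ if the players representing all its pairs take part. We have $C_S\subseteq C_T$ for $S\subseteq T$, and $C_S=\{0\}$ when the supplier is absent. If she belongs to $T$, the coalitions containing her have total balancing weight one. Hence Axioms 2 and 3 hold.

**Theorem 3.** *Every market with continuous, concave utilities that generates the game in Example 2 has at least $(3/2)^{k-2}/n$ goods.*

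The reason is that a trader with zero welfare weight holds no valuable good at an optimum. The supplier's goods must therefore reach the right traders for many weight vectors at once.

### 4.2 Pareto Surfaces

Let $c(n)$ be the least $m$ such that every convex set $C-\mathbb R^N_+$, with $C$ nonempty and compact, is the set attained by $N$ in some market with at most $m$ goods and continuous, concave utilities. Billera and Bixby (1973b) showed that $c(n)\le n(n-1)$. Kalai and Smorodinsky (1975) showed that $c(n)\ge n$ for $n\ge3$ and that $c(3)=3$. The next result determines the order of growth, though not the exact value.

**Proposition 2.** *For $n\ge3$, we have $\lfloor n^2/3\rfloor\le c(n)\le n(n-1)/2$.*

## 5 Related Literature

The closest papers are Billera and Bixby (1973a) and Mas-Colell (1975). Theorem 2 removes the polyhedrality assumed in the first and the slack assumed in the second. Billera (1974) and Billera and Bixby (1974) represent all games satisfying Axioms 2 and 3 in a wider class of economies that allows production. Qin (1993) studies the competitive payoffs of such economies, and Inoue (2013) allows each coalition its own technology. Hart (1982) determines the number of goods needed under transferable utility. Kannai (1992) surveys the area.

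For a single coalition, Weber (1977) studies the sets attainable with quasiconcave utilities, and Kannai and Mantel (1978) show that Pareto sets need not become convex under a change of utility scales. The contribution of Theorem 1 is to represent all coalitions at once. We describe this older literature from memory, and no proof below relies on it.

Several of our devices are borrowed. Personal service goods come from Shapley and Shubik (1969), and personal payoff goods appear in the production economies above. Combining markets by taking minima (Lemma 1) is due to Billera and Bixby. The use of disjointness in Theorem 3 follows the lower bounds for linear programs of Fiorini et al. (2015).

On the revealed preference side, Dominiak et al. (2023) rely on Matzkin's (1991) theorem for finite data sets. We share their view of subsets as faces. Reny (2015), De Pascale and Pegon (2026), and Quah and Tang (2026) obtain convex rationalizations in more general settings. In those papers, the space of alternatives and the budgets are given. In our problem they must be constructed.

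## A Proofs

### A.1 Preliminaries

A positive affine change of a player's payoff scale preserves the axioms and each kind of representation. When constructing markets, we therefore assume that $C_S\subseteq[0,1]^S$ for all $S$.

**Lemma 1.** *Consider finitely many markets. Suppose that in each of them, every coalition $S$ can attain every $x\in C_S$. Suppose also that for each $T$ and each $z\in\mathbb R^T\setminus V(T)$, there is one in which $T$ cannot attain $z$. Place their goods side by side, and give each trader the minimum of her utilities. The resulting market generates $V$.*

*Proof.* An $S$-allocation of the new market is a list of $S$-allocations of the old ones. It attains $x$ if and only if each of them does. ∎

Taking minima preserves every property of utilities listed in Theorems 1 and 2.

In both theorems, (iii) implies (i) trivially. To see that (i) implies (ii), take balancing weights for $T$ and $S$-allocations $y^S$. Then $y_i=\sum_{S\ni i}\delta_Sy_i^S$ is a convex combination for each $i\in T$, and
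$$y(T)=\sum_S\delta_S\,\omega(S)=\omega(T).$$
Quasiconcavity now gives Axiom 1, and concavity gives Axiom 3. Under concavity, mixing two $S$-allocations gives Axiom 2. It remains to prove that (ii) implies (iii) in each theorem.

### A.2 Lemma 2

We use the following result.

**Theorem (Assouad, 1983).** *If $(X,d)$ is a doubling metric space and $0<\theta<1$, then $(X,d^\theta)$ has a bi-Lipschitz embedding in a finite-dimensional Euclidean space.*

Taking $X=\mathbb R$ and $\theta=1/2$, and rescaling, we obtain $\gamma:\mathbb R\to\mathbb R^q$ and $L\ge1$ such that
$$|s-t|\le\|\gamma(s)-\gamma(t)\|^2\le L|s-t|\qquad\text{for all }s,t.\tag{1}$$

**Lemma 2.** *There is a finite-dimensional space $\mathcal F$ of continuous functions on $[0,1]^N$, containing the constants and depending only on $n$, with the following property. For any coalition $R$, any $z\in\mathbb R^R$, and any $\eta>0$, there are $G_i\in\mathcal F$, $i\in R$, such that $\sum_{i\in R}G_i\equiv0$ and*
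$$G_i(x)\ge1\quad\text{whenever }x_i\ge z_i\text{ and }x_j\le z_j-\eta\text{ for some }j\in R.$$

*Proof.* Choose a positive integer $r$ with $(1+\frac1{L+1})^r\ge n+1$. Let $\mathcal F$ consist of the polynomials of degree at most $2nr$ in the numbers $x_j$ and the coordinates of $\gamma(x_j)$, $j\in N$.

For $j\in R$, define
$$b_j(x)=\|\gamma(x_j)-\gamma(z_j)\|^2+\eta,\qquad f_j(x)=b_j(x)+z_j-x_j,\qquad \rho_j=(f_j/b_j)^r.$$
By (1), both $b_j$ and $f_j$ are at least $\eta$, so $\rho_j>0$. If $x_j\ge z_j$, then $\rho_j\le1$. If $x_j\le z_j-\eta$, then $b_j\le(L+1)(z_j-x_j)$, so $\rho_j\ge n+1$. Let
$$G_i=\Big(\prod_{j\in R}(b_j/\eta)^r\Big)\Big(\sum_{j\in R}\rho_j-|R|\,\rho_i\Big).$$
The product clears all denominators, and $b_j,f_j$ have degree at most two. Hence $G_i\in\mathcal F$. These functions sum to zero. Under the stated conditions, the first factor is at least $1$ and the second is at least $n+1-|R|\ge1$. ∎

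### A.3 Proof of Theorem 1

Suppose $V$ satisfies Ordinal Balancedness. Let $\varphi=(\varphi_1,\dots,\varphi_D)$ be a basis of $\mathcal F$, scaled so that $|\varphi_l|\le1$. We construct one market for each coalition $A$ and apply Lemma 1. In the market for $A$, the members of $A$ are called *active* and the others *passive*.

**Goods.** Let $H=\bigoplus_S(\mathbb R^D)^{S\cap A}$, where $S$ runs over the coalitions meeting $A$. The commodity space is $\mathbb R^m=\mathbb R^{N\setminus A}\times H\times H$. A passive trader $j$ owns $(e_j,0,0)$. An active trader owns $(0,\mathbf 1,\mathbf 1)$, where $\mathbf 1\in H$ has all coordinates equal to one.

**Observations.** Let $x\in C_S$, and suppose that $R=S\cap A$ is nonempty. For $i\in R$, define $h_i(S,x)\in H$ as follows. It vanishes outside the summand indexed by $S$. In that summand, its component $j\in R$ is
$$\big(\mathbb 1\{j=i\}-1/|R|\big)\,\varphi(x).$$
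All its coordinates lie in $[-1,1]$, and $\sum_{i\in R}h_i(S,x)=0$. Give each $i\in R$ the bundle
$$y_i(S,x)=\big(1_{S\setminus A}/|R|,\ \mathbf 1+h_i(S,x),\ \mathbf 1-h_i(S,x)\big),$$
and give the passive members of $S$ nothing. This is an $S$-allocation. If $S$ does not meet $A$, its members keep their endowments.

**Utilities.** Passive traders have constant utility $1$. For active $i$ and $t\in(0,1]$, let
$$K_i(t)=\operatorname{conv}\{y_i(S,x):S\ni i,\ x\in C_S,\ x_i\ge t\}+\mathbb R^m_+,$$
which may be empty, and let
$$u_i(y)=\sup\big(\{0\}\cup\{t\in(0,1]:y\in K_i(t)\}\big).$$
Since $\varphi$ is continuous, the convex hull is taken over a compact set. Thus $K_i(t)$ is closed, convex, and upward closed, and it decreases in $t$. For $t\in(0,1]$,
$$\{y:u_i(y)\ge t\}=\bigcap_{0<t'<t}K_i(t').$$
So $u_i$ takes values in $[0,1]$ and is nondecreasing, upper semicontinuous, and quasiconcave. The allocation assigned to $(S,x)$ attains $x$. This verifies the first hypothesis of Lemma 1.

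**Prices.** Let $z^0\in\mathbb R^T\setminus V(T)$. Since $V(T)$ is closed, $z=z^0-\varepsilon1_T\notin V(T)$ for some $\varepsilon>0$. The set $A=\{i\in T:z_i>0\}$ is nonempty, because $0\in V(T)$. We show that $T$ cannot attain $z^0$ in the market for $A$.

Let $\mathcal B$ be the family of coalitions $S\subseteq T$ with $z_S\in V(S)$. By Axiom 1, $1_T$ is not in the cone generated by $\{1_S:S\in\mathcal B\}$. Farkas' lemma gives $\alpha\in\mathbb R^T$ with
$$\alpha(T)>0\qquad\text{and}\qquad\alpha(S)\le0\text{ for }S\in\mathcal B.$$
Extend $\alpha$ by setting $\alpha_j=-\sum_{i\in T}|\alpha_i|$ for $j\notin T$. Then $\alpha(S)\le0$ also holds whenever $S\not\subseteq T$. Moreover, $\alpha_j\le0$ for every passive $j$, since $\{j\}\in\mathcal B$ for $j\in T\setminus A$.

For each $S$ with $R=S\cap A\ne\emptyset$, we claim that there are $G^S_i\in\mathcal F$, $i\in R$, which sum to zero and satisfy
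$$G_i^S(x)-\frac{\alpha(S\setminus A)}{|R|}\ge\alpha_i\qquad\text{whenever }x\in C_S\text{ and }x_i\ge z_i.\tag{2}$$

*Case 1: $\alpha(S)\le0$.* Take the constants $G_i^S=\alpha_i-\alpha(R)/|R|$. The left side of (2) is then $\alpha_i-\alpha(S)/|R|\ge\alpha_i$.

*Case 2: $\alpha(S)>0$.* Then $S\subseteq T$ and $z_S\notin V(S)$. So each $x\in C_S$ has a coordinate $j\in S$ with $z_j>x_j\ge0$, and any such $j$ lies in $R$. By compactness, there is $\eta>0$ such that $\max_{j\in R}(z_j-x_j)\ge\eta$ on $C_S$. Take the functions of Lemma 2, multiplied by $\max_{j\in R}|\alpha_j|$. They satisfy (2), because $\alpha(S\setminus A)\le0$.

Write $G_i^S=g_i^S\cdot\varphi$. Since $\varphi$ is a basis, $\sum_{i\in R}g_i^S=0$. Hence the vector $g=(g_i^S)\in H$ satisfies $g\cdot h_i(S,x)=G_i^S(x)$. Let $g^+$ and $g^-$ be its positive and negative parts, and define the nonnegative price vector
$$p=\big((-\alpha_j)_{j\notin A},\ g^+,\ g^-\big).$$
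The left side of (2) equals $p\cdot(y_i(S,x)-\omega_i)$.

Now suppose that a $T$-allocation $y$ attains $z^0$. For active $i$ we have $u_i(y_i)>z_i>0$, so $y_i\in K_i(z_i)$. By (2) and $p\ge0$, it follows that $p\cdot(y_i-\omega_i)\ge\alpha_i$. For passive $j\in T$, we have $p\cdot(y_j-\omega_j)\ge-p\cdot\omega_j=\alpha_j$. Summing over $T$ gives $0\ge\alpha(T)>0$, a contradiction.

Lemma 1 now applies. The number of markets and their dimensions depend only on $n$. ∎

### A.4 Proof of Proposition 1

Suppose such a market exists. Let $Y$ be the polytope of $N$-allocations, and let $U_i(y)=u_i(y_i)$. Call a number *exceptional* if it is a local maximum value of some $U_i$ restricted to some face of $Y$, including $Y$ itself. Each such number is the maximum of $U_i$ on the intersection of a face with a ball of rational center and radius. So only countably many numbers are exceptional.

**Claim.** If $\theta$ is not exceptional, $U_i(y)>\theta$, and $U_i(y')\ge\theta$, then $U_i>\theta$ on the open segment between $y$ and $y'$.

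Otherwise, by quasiconcavity, $U_i(w)=\theta$ at some point $w$ of that segment. Let $F$ be the face whose relative interior contains $w$. The whole open segment lies in that relative interior. Choose $w'$ strictly between $w$ and $y'$. By continuity, choose $w''$ strictly between $y$ and $w$ with $U_i(w'')>\theta$. Write $w=(1-\tau)w'+\tau w''$ with $0<\tau<1$.

For $v\in F$ near $w'$, the point $v''=(w-(1-\tau)v)/\tau$ lies in $F$ and satisfies $U_i(v'')>\theta$. Since $\theta=U_i(w)\ge\min\{U_i(v),U_i(v'')\}$, we obtain $U_i(v)\le\theta$. But $U_i(w')\ge\theta$, so $\theta$ is exceptional. This proves the claim.

Choose $\theta\in(0,1)$ so that neither $\theta$ nor $1-\theta$ is exceptional. Take allocations attaining $(1,\theta,1-\theta)$ and $(\theta,1,1-\theta)$. At their midpoint, the claim gives $U_1,U_2>\theta$, while $U_3\ge1-\theta$. Move slightly from the midpoint toward an allocation attaining $(0,0,1)$. Continuity preserves $U_1,U_2>\theta$, and the claim gives $U_3>1-\theta$. Thus $\min(U_1,U_2)+U_3>1$, which is impossible in $V(N)$. ∎

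### A.5 Proof of Theorem 2

Suppose $V$ satisfies Convexity and Cardinal Balancedness.

**Prices.** Define
$$P=\{(a,\lambda)\in\mathbb R^N\times\mathbb R^N_{++}:a(S)\ge\lambda\cdot x\text{ for all }S\text{ and all }x\in C_S\}.$$
Singleton coalitions show that $a\ge0$ on $P$. We claim that
$$\text{for each }z\in\mathbb R^T\setminus V(T),\text{ some }(a,\lambda)\in P\text{ satisfies }\lambda\cdot z>a(T).\tag{3}$$

The set $V(T)$ is closed, convex, and downward closed. So there is $\mu\in\mathbb R^T_+$ with $\mu\cdot z>v(T)$, where $v(S)=\max_{x\in C_S}\mu\cdot x$. By linear programming duality, as in the Bondareva–Shapley theorem,
$$\min\{b(T):b\in\mathbb R^T,\ b(S)\ge v(S)\text{ for all }S\subseteq T\}=\max\sum_S\delta_Sv(S),$$
where the maximum is over balancing weights for $T$. By Axiom 3, this maximum is $v(T)$. Let $b$ be a minimizer, and note that $b\ge0$.

Extend $b$ by setting $b_j=\mu(T)$ for $j\notin T$. For $S\not\subseteq T$ and $x\in C_S$, we then have $b(S)\ge\mu(T)\ge\mu\cdot x$. Since payoffs in $C_S$ are at most one, $(b+\varepsilon1_N,\mu+\varepsilon1_N)\in P$ for every $\varepsilon>0$. For small $\varepsilon$, this pair satisfies (3).

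**Goods and utilities.** We construct one market for each strict linear order $\succ$ on $N$. Let
$$P_\succ=\{(a,\lambda)\in P:\lambda_i\ge\lambda_j\text{ whenever }i\succ j\}.$$
These sets cover $P$, and each contains $(1_N,1_N)$.

A bundle is a pair $(s,c)\in\mathbb R^N_+\times\mathbb R^N_+$ of services and vouchers. Trader $i$ owns $(e_i,d_i)$, where $d_i=\sum_{j:\,i\succ j}e_j$. Her utility is
$$u_i(s,c)=\inf_{(a,\lambda)\in P_\succ}\frac{a\cdot s+\lambda\cdot(c-d_i)}{\lambda_i}.\tag{4}$$
On $P_\succ$ we have $\lambda\cdot d_i\le(n-1)\lambda_i$. Hence $u_i\ge-(n-1)$, and $u_i$ is finite. As an infimum of nondecreasing affine functions, it is nondecreasing, concave, and upper semicontinuous.

It is also lower semicontinuous. If $y^l\to y$ in the orthant and $0<\theta<1$, then eventually $y^l\ge\theta y$, so
$$u_i(y^l)\ge\theta u_i(y)+(1-\theta)u_i(0).$$
Letting $\theta\to1$ gives $\liminf_l u_i(y^l)\ge u_i(y)$.

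**Observations.** Let $x\in C_S$, and let $h$ be the highest-ranked member of $S$. Give each $j\in S\setminus\{h\}$ the bundle $(0,d_j+x_je_j)$. By (4), its utility is $x_j$. Give $h$ the remainder,
$$\Big(1_S,\ d_h-\sum_{j\in S\setminus\{h\}}x_je_j\Big).$$
This bundle is nonnegative, since $h\succ j$ and $x_j\le1$ for each such $j$. By the definition of $P$, its utility is
$$\inf_{P_\succ}\frac{a(S)-\sum_{j\in S\setminus\{h\}}\lambda_jx_j}{\lambda_h}\ge x_h.$$
So $S$ attains $x$ in each of the markets.

**Exclusion.** Let $z\in\mathbb R^T\setminus V(T)$. Choose $(a,\lambda)$ as in (3), and choose $\succ$ with $(a,\lambda)\in P_\succ$. By (4), every $T$-allocation in that market satisfies
$$\sum_{i\in T}\lambda_iu_i(s_i,c_i)\le a\cdot s(T)+\lambda\cdot\big(c(T)-d(T)\big)=a(T)<\lambda\cdot z.$$
Hence it does not attain $z$. Lemma 1, applied to these $n!$ markets with $2n$ goods each, completes the proof. ∎

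### A.6 Lemma 3

**Lemma 3.** *Consider a market with continuous, concave utilities, and coalitions $A\subsetneq T$. Let $v$ be the maximum of $\sum_{i\in A}u_i(y_i)$ over $T$-allocations. There are $p\in\mathbb R^m_+$ and $\pi\in\mathbb R^A$ such that $\pi(A)+p\cdot\omega(T)=v$ and*
$$u_i(y)\le\pi_i+p\cdot y\qquad\text{for }i\in A\text{ and }0\le y\le\omega(T).$$
*At every maximizer, $u_i(y_i)=\pi_i+p\cdot y_i$ for $i\in A$, and $p\cdot y_j=0$ for $j\in T\setminus A$.*

*Proof.* Goods that $T$ does not own can be ignored and given price zero. A member of $T\setminus A$ can absorb any leftovers. So $v$ is the maximum of $\sum_{i\in A}u_i(y_i)$ over bundles $0\le y_i\le\omega(T)$ subject to $y(A)\le\omega(T)$. The zero bundles satisfy the last constraint strictly, so it has a Lagrange multiplier $p\ge0$. Let
$$\pi_i=\max\{u_i(y)-p\cdot y:0\le y\le\omega(T)\}.$$
Strong duality gives $\pi(A)+p\cdot\omega(T)=v$. At a maximizer,
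$$v=\sum_{i\in A}u_i(y_i)\le\pi(A)+p\cdot y(A)\le\pi(A)+p\cdot\omega(T)=v.$$
Both inequalities are therefore equalities, which proves the last assertion. ∎

### A.7 Proof of Theorem 3

We use the following result.

**Theorem (Kaibel and Weltge, 2015).** *Let $\mathcal A,\mathcal B$ be families of subsets of an $\ell$-element set, with $|A\cap B|\ne1$ for all $(A,B)\in\mathcal A\times\mathcal B$. Then at most $2^\ell$ pairs in $\mathcal A\times\mathcal B$ are disjoint.*

Suppose a market with $m$ goods and continuous, concave utilities generates the game. Singleton coalitions give $u_i(\omega_i)=0$ for all $i$. Below, $A$ ranges over the subsets of $K$ containing $\{1,2\}$, and $B$ ranges over the subsets of $K\setminus\{1,2\}$.

**A good for each $A$.** Let $T_A$ consist of all players except the two-element subsets of $A$. For any $B'\subseteq K$, we have $S_{B'}\subseteq T_A$ if and only if $|A\cap B'|\le1$. So Lemma 3 applies to $A$ and $T_A$ with $v=1$. Let $p,\pi$ be as in the lemma, and set $a_i=\pi_i+p\cdot\omega_i$, where $\pi_i=0$ outside $A$.

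Then $a(T_A)=1$. For every $S\subseteq T_A$ and every $S$-allocation $y$, the lemma also gives
$$\sum_{i\in S\cap A}u_i(y_i)\le a(S).$$
In particular, $a_i\ge0$ on $T_A$, $a_0+a_1\ge1$, and $a_0+a_2\ge1$. Together with $a(T_A)=1$, these force $p\cdot\omega_0=a_0=1$. Choose a good $g(A)$ that has positive price and of which the supplier owns a positive amount.

**A holder for each $B$.** Fix an $S_B$-allocation $y^B$ attaining $1_B$. For each good $g$ that the supplier owns, choose a trader $h(B,g)\in S_B$ who holds a positive amount of $g$ in $y^B$.

If $A\cap B=\emptyset$, then $S_B$ does not meet $A$, so $h(B,g(A))\notin A$.

If $|A\cap B|=1$, extend $y^B$ to $T_A$ by letting the other traders keep their endowments. The members of $A$ obtain total utility at least $1$, so this allocation is a maximizer. By Lemma 3, $h(B,g(A))\in A$.

**Counting.** For each good $g$ that the supplier owns and each player $j$, consider
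$$\{A:g(A)=g,\ j\notin A\}\times\{B:h(B,g)=j\}.$$
There are at most $mn$ such products. They cover all $3^{k-2}$ disjoint pairs, and none contains a pair with $|A\cap B|=1$. Apply the theorem above after deleting $1$ and $2$ from each $A$. Each product contains at most $2^{k-2}$ disjoint pairs, so $mn\ge(3/2)^{k-2}$. ∎

### A.8 Proof of Proposition 2

**Upper bound.** Assume $C\subseteq[0,1]^N$, and let $v(\lambda)=\max_{x\in C}\lambda\cdot x$ for $\lambda$ in the unit simplex $\Delta(N)$. Introduce one good for each unordered pair $\{i,j\}$, of which $i$ and $j$ own one unit each. Let
$$u_i(y)=\min_{\lambda\in\Delta(N)}\Big[v(\lambda)+\sum_{j\ne i}\lambda_j\big(y_{\{i,j\}}-1\big)\Big].$$
This function is continuous and concave. Given $x\in C$, give $i$ the amount $1+x_i-x_j$ of good $\{i,j\}$. This is an allocation, and her utility is
$$x_i+\min_{\lambda\in\Delta(N)}\big[v(\lambda)-\lambda\cdot x\big]\ge x_i.$$
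Conversely, every allocation and every $\lambda\in\Delta(N)$ satisfy
$$\sum_i\lambda_iu_i(y_i)\le v(\lambda)+\sum_{\{i,j\}}\lambda_i\lambda_j\big(y_{i,\{i,j\}}+y_{j,\{i,j\}}-2\big)\le v(\lambda).$$
By separation, the utility vector lies in $C-\mathbb R^N_+$.

**Lower bound.** Split $N$ into three groups as evenly as possible. Call two players *adjacent* if they belong to different groups. There are $\lfloor n^2/3\rfloor$ unordered adjacent pairs. Let
$$C=\{x\in[0,1]^N:x_i+x_j\le1\text{ for all adjacent }i,j\},$$
and suppose that a market with $m$ goods and continuous, concave utilities attains exactly $C-\mathbb R^N_+$. For each adjacent pair, Lemma 3 with $A=\{i,j\}$ and $T=N$ gives prices $p^{ij}$, with $v=1$.

Fix an allocation $y^0$ attaining $\frac121_N$. It is a maximizer for every adjacent pair, and gives everyone utility exactly $\frac12$. For each group $Q$, fix an allocation $y^Q$ attaining $1_Q$. It is a maximizer for every adjacent pair that meets $Q$.

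Take an ordered adjacent pair $(j,i)$, and let $Q$ be the group of $i$. By Lemma 3, $p^{ij}\cdot(y_i^Q-y_i^0)\ge\frac12$. Choose a good $g(j,i)$ that has positive price under $p^{ij}$ and of which $i$ holds more in $y^Q$ than in $y^0$. In both allocations, only $i$ and $j$ can hold this good. So $j$ holds some of it in $y^0$, and $i$ holds some in $y^Q$.

We show that each good $g$ is chosen for at most two ordered pairs. A chosen good has one or two holders in $y^0$. If it has two, every ordered pair that chooses it consists of those two players.

Suppose instead that it has one holder $j$. Every ordered pair that chooses it then has the form $(j,i)$. Let $g(j,i)=g(j,i')=g$, with $i$ and $i'$ in the same group $Q$. In $y^Q$, trader $i$ holds some of $g$, while only $j$ and $i'$ can hold it. Hence $i=i'$. So there is at most one choice of $i$ in each of the two groups not containing $j$.

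There are $2\lfloor n^2/3\rfloor$ ordered adjacent pairs, and therefore $m\ge\lfloor n^2/3\rfloor$. ∎
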